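\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
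\newcommand{\Aloc}{\cA_{\mathrm{loc}}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Causal evolutions with a stable vacuum]{Causal evolutions of interacting quantum fields with a stable vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study completely positive evolutions of a relativistic quantum field theory under which signals travel a bounded distance and the vacuum is not heated. Free fields admit dissipative evolutions of this kind, and we ask whether interacting fields do. First, we prove that, in any Haag--Kastler theory, such an evolution commutes with all space-time translations and can only remove energy. Then we classify these evolutions for massive, interacting, asymptotically complete theories: they are classical mixtures of symmetries and of the map that replaces every state by the vacuum. Those that have the cluster property and start continuously from the identity are unitary. No covariance, conservation law or Markov property is assumed. For the conclusion on scattering states it suffices that the $S$-matrix be unitary and non-trivial in one energy interval, as it is in the weakly coupled $\varphi^4_2$ model.
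\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

We study evolutions of relativistic quantum fields that may turn pure states into mixed states. Such evolutions have been proposed in connection with black hole evaporation \cite{Hawking} and with the spontaneous collapse of wave functions \cite{GGP}. Since the work of Banks, Susskind and Peskin \cite{BPS}, the proposals have met two obstacles. Local noise produces energy out of the vacuum, while noise that spares the vacuum tends to permit signalling at arbitrary distances.

For a free field both obstacles can be avoided. If every particle decays at one and the same rate, one obtains a Lindblad equation that is causal and has a stationary vacuum \cite{AFV,KM}. As far as we know, it has remained open whether interacting fields admit anything similar. We answer this question for massive theories. Apart from random global symmetries and the erasure of the entire state, they do not.

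We first introduce the framework and then state our results.

\subsection{Local algebras and quantum channels}

Let $\cH$ be a complex separable Hilbert space and let $d\ge1$. Points of Minkowski space $\R^{1+d}$ are written $x=(x^0,\bx)$. We identify $\bx$ with $(0,\bx)$.

\begin{assumption}\label{A:net}
A von Neumann algebra $\cA(\mathcal O)\subset\cB(\cH)$ is given for every open double cone $\mathcal O\subset\R^{1+d}$, and the following hold.
\begin{enumerate}
\item $\cA(\mathcal O)$ increases with $\mathcal O$. Algebras of spacelike separated double cones commute.
\item There is a strongly continuous unitary representation $U$ of the proper orthochronous Poincar\'e group with $U(g)\cA(\mathcal O)U(g)^*=\cA(g\mathcal O)$. The generators of the translations $U(x)=e^{i(x^0H-\bx\cdot\bP)}$ have joint spectrum in the closed forward light cone.
\item Up to a phase, there is exactly one translation invariant unit vector $\Omega$. It is cyclic for $\Aloc:=\bigcup_{\mathcal O}\cA(\mathcal O)$.
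\end{enumerate}
\end{assumption}

Assumption \ref{A:net} is in force throughout. We set
\[
\alpha_x:=U(x)(\cdot)U(x)^*,\qquad \omega:=\langle\Omega,(\cdot)\Omega\rangle,\qquad Q:=|\Omega\rangle\langle\Omega|.
\]
It is standard that $\Aloc$ is strongly dense in $\cB(\cH)$ and that $U(\bx)\to Q$ weakly as $|\bx|\to\infty$; see \cite{Araki}.

If $b\subset\R^d$ is an open ball, $b_r$ denotes the concentric ball whose radius is larger by $r$. We write $\cA(b)$ for the algebra of the double cone with base $\{0\}\times b$. We write $\cA(b^c)$ for the von Neumann algebra generated by all $\cA(b')$ with $b'\cap b=\emptyset$. Then
\begin{equation}\label{eq:geom}
\alpha_x(\cA(b))\subset\cA(b_r),\qquad \alpha_x(\cA(b_r^c))\subset\cA(b^c),\qquad\text{if } r\ge|x^0|+|\bx|.
\end{equation}

A \emph{channel} is a normal, unital, completely positive map $\Phi$ on $\cB(\cH)$. Its predual $\Phi_*$ maps density matrices to density matrices. The solution of a Lindblad equation at a fixed time is an example.

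\begin{definition}
A channel $\Phi$ is \emph{causal}, with range $r<\infty$, if for every ball $b$
\begin{equation}\label{eq:causal}
[\Phi(A),B]=0,\qquad A\in\cA(b_r^c),\quad B\in\cA(b).
\end{equation}
It is \emph{admissible} if it is causal and the vacuum is stable, that is, $\omega\circ\Phi=\omega$.
\end{definition}

Condition \eqref{eq:causal} says that a unitary operation performed in $b$ before $\Phi$ acts cannot be detected outside $b_r$ afterwards. Einstein causality requires this with $r=t$ for an evolution lasting a time $t$. We allow any finite $r$.

The vacuum is stable if $\Phi$ conserves the mean energy. It is also stable if $\Phi$ commutes with spatial translations. Indeed, $\Phi_*(Q)$ is then a density matrix commuting with all $U(\bx)$, and $Q$ is the only one.

An admissible channel is called \emph{clustering} if it does not correlate very distant experiments. Precisely, we require that
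\begin{equation}\label{eq:cluster}
\lim_{L\to\infty}\ \underset{|\bx|<L}{\mathrm{Av}}\ \omega\big(B^*\,\Phi(A\,\alpha_\bx(A'))\,\alpha_\bx(B')\big)=\omega\big(B^*\Phi(A)\big)\,\omega\big(\Phi(A')B'\big)
\end{equation}
for all $A,A',B,B'\in\Aloc$. Here $\mathrm{Av}$ is the average with respect to Lebesgue measure.

\subsection{Wave operators and interaction}

Let $M:=(H^2-\bP^2)^{1/2}$ be the mass operator.

\begin{assumption}\label{A:particles}
There is $m>0$ such that $M\ge m$ on $\Omega^\perp$. We are given isolated eigenvalues $m_1,\dots,m_\nu\in[m,2m)$ of $M$, with $\nu\ge1$. The sum $\fh$ of their eigenspaces carries a finite sum of irreducible representations of the Poincar\'e group.
\end{assumption}

Let $\cF=\bigoplus_n\cF_n$ be the symmetric Fock space over $\fh$, with vacuum $\Omega_0$, annihilation operators $a(\psi)$ and second quantization $\Gamma$. We write
\[
\psi_1\vee\dots\vee\psi_n:=a^*(\psi_1)\cdots a^*(\psi_n)\Omega_0 .
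\]
Haag--Ruelle theory, recalled in Section \ref{sec:HR}, provides isometric wave operators $W_\pm:\cF\to\cH$. They intertwine $U_0:=\Gamma(U|_\fh)$ with $U$, map $\Omega_0$ to $\Omega$, and are the identity on $\fh$. The scattering operator is $S:=W_+^*W_-$. The theory is \emph{asymptotically complete} if $W_+$ and $W_-$ are onto. We denote by $M_0$ the mass operator of $U_0$.

\begin{assumption}\label{A:int}
There is a Borel set $I\subset\R$ with the following properties.
\begin{enumerate}
\item $W_+1_I(M_0)$ and $W_-1_I(M_0)$ have the same range.
\item Let $\fh_1,\fh_2$ be closed translation invariant subspaces with $\fh_1+\fh_2=\fh$, and suppose that
\[
(S-1)1_I(M_0)(\psi_1\vee\psi_2)=0\qquad\text{for all }\psi_1\in\fh_1,\ \psi_2\in\fh_2.
\]
Then $\fh_1=\{0\}$ or $\fh_2=\{0\}$.
\end{enumerate}
\end{assumption}

Part (1) says that $S$ is unitary at centre-of-mass energies in $I$. In an asymptotically complete theory it holds with $I=\R$. Part (2) expresses that the theory interacts. It fails for free fields, where one may take $\fh_1=\fh_2=\fh$. It also fails if the particles fall into two families that do not scatter off each other. For a single scalar particle it just means that $(S-1)1_I(M_0)\neq0$ on $\cF_2$; see Proposition \ref{prop:scalar}.

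\subsection{Statement of the main results}

Our first theorem needs neither a mass gap nor particles.

\begin{theorem}\label{thm:general}
Let $\Phi$ be an admissible channel.
\begin{enumerate}
\item $\Phi\circ\alpha_x=\alpha_x\circ\Phi$ for all $x\in\R^{1+d}$.
\item For every $\bv\in\R^d$ with $|\bv|<1$ and every bounded non-decreasing function $f$,
\[
\Phi\big(f(H-\bv\cdot\bP)\big)\le f(H-\bv\cdot\bP).
\]
\item $\Phi=\int\Phi_\lambda\,d\mu(\lambda)$, where $\mu$ is a probability measure and the $\Phi_\lambda$ are clustering admissible channels with a common range.
\end{enumerate}
\end{theorem}

In an interacting theory, a clustering channel absorbs either no particle or every particle.

\begin{theorem}\label{thm:dichotomy}
Suppose that Assumptions \ref{A:particles} and \ref{A:int} hold, and let $\Phi$ be admissible and clustering. Then exactly one of the following alternatives holds.
\begin{enumerate}
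\item[(a)] There is a unitary $k$ on $\fh$, commuting with the translations, such that $[\Gamma(k),S]=0$ and
\[
\Phi_*(W_\pm\rho W_\pm^*)=W_\pm\Gamma(k)\rho\,\Gamma(k)^*W_\pm^*
\]
for all density matrices $\rho$ on $\cF$.
\item[(b)] $\Phi_*$ maps every one-particle state to the vacuum. For all density matrices $\rho$ on $\cF$, the state $\Phi_*(W_\pm\rho W_\pm^*)$ is supported in $\C\Omega\oplus(\Ran W_\pm)^\perp$.
\end{enumerate}
\end{theorem}

We call a unitary $u$ on $\cH$ a \emph{symmetry} if it commutes with the translations, the channel $u^*(\cdot)u$ is causal, and $uW_\pm=W_\pm\Gamma(k)$ for some unitary $k$ on $\fh$. Translations and unbroken internal symmetries are examples. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{A:particles} and \ref{A:int} hold and that the theory is asymptotically complete. A channel $\Phi$ is admissible if and only if
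\begin{equation}\label{eq:main}
\Phi_*(\rho)=p\,|\Omega\rangle\langle\Omega|+(1-p)\int u_\lambda\,\rho\,u_\lambda^*\,d\mu(\lambda)
\end{equation}
for all density matrices $\rho$. Here $p\in[0,1]$, $\mu$ is a probability measure, and $(u_\lambda)$ is a measurable family of symmetries with a common range. None of them depends on $\rho$.
\end{theorem}

\begin{corollary}\label{cor:dynamics}
Suppose that Assumptions \ref{A:particles} and \ref{A:int} hold. Let $(\Phi_t)_{t\ge0}$ be clustering admissible channels such that $\Phi_0=\mathrm{Id}$ and $t\mapsto\Phi_{t*}(\rho)$ is continuous in trace norm for every $\rho$. Then alternative (a) holds for all $t$. In particular, pure scattering states remain pure.

If the theory is asymptotically complete and $(\Phi_t)$ is a semigroup, then $\Phi_{t*}(\rho)=e^{-itG}\rho e^{itG}$ for a self-adjoint operator $G$.
\end{corollary}

\begin{remark}
$\quad$
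\begin{enumerate}
\item By Theorem \ref{thm:general}(2), every Kraus operator of an admissible channel leaves the subspaces $\Ran 1_{[0,E]}(H-\bv\cdot\bP)$ invariant. A self-adjoint Kraus operator therefore commutes with energy and momentum, and cannot localize a state in space. This is true for free and massless fields as well.
\item The proof of Theorem \ref{thm:general} does not use Lorentz transformations.
\item We treat Bose fields and a strictly finite range. We make no claim about evolutions whose acausal effects decay with distance without vanishing.
\end{enumerate}
\end{remark}

\subsection{Physical context}

A model of fundamental decoherence is meant to damp certain superpositions slowly and locally. Neither term in \eqref{eq:main} can do so. The first erases everything in the universe at once. The second applies one random symmetry everywhere.

The informal reason is as follows. By Theorem \ref{thm:general}(2), an admissible channel may absorb particles but cannot supply energy. By Theorem \ref{thm:general}(1), it makes no difference whether the channel acts long before a collision or long after it. Suppose that it absorbs one of two colliding particles and spares the other. If it acts before the collision, the survivor keeps its incoming momentum. If it acts afterwards, the survivor has its outgoing momentum. The two answers can agree only if the particles do not scatter.

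Theorem \ref{thm:general}(1) is therefore essential. It could not reasonably be assumed, because a dissipative term added to an interacting Hamiltonian has no evident reason to commute with it. We prove it by showing that $\Phi$ is determined by a single contraction on $\cH$, and by comparing this contraction with the modular operators of wedges whose edges recede to infinity.

\subsection{Comparison with the literature and organization of the paper}

The argument of \cite{BPS} is heuristic. It concerns Markovian equations and a conflict between locality and the conservation of energy and momentum. Ways around it were proposed in \cite{Srednicki,UW,OR}. In particular, Oppenheim and Reznik \cite{OR} stress that the absence of signalling and the absence of induced distant correlations are different requirements, and they give up the second. Theorem \ref{thm:main} shows how much can be gained in this way when the vacuum is stable. It imposes no conservation law.

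The closest earlier no-go theorem known to us is Myrvold's \cite{Myrvold}; see also \cite{MOSW}. He assumes that the evolution is composed of steps whose Kraus operators are localized in bounded regions, and that the vacuum stays pure after each step. The Reeh--Schlieder theorem then forces the evolution to be deterministic, even for free fields. Our hypotheses concern only the total map from one time to another, and its Kraus operators need not be local. They are satisfied by the damped free field of \cite{AFV,KM}, whose Lorentz invariance is examined critically in \cite{Diosi}. A proof under our hypotheses must thus use the interaction. Other relativistic models lie outside our framework: they add fields that violate the spectrum condition \cite{Bedingham}, accept a non-zero rate of energy production \cite{GDC}, or give up positivity \cite{Piccione}.

Vacuum preserving completely positive maps that send each local algebra into itself are studied in \cite{BDG,Giorgetti}. Endomorphisms of wedge algebras that are assumed to commute with the translations are studied in \cite{LW}. To our knowledge, parts (1) and (2) of Theorem \ref{thm:general} and Theorems \ref{thm:dichotomy} and \ref{thm:main} are new.

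Several known techniques enter the proofs. The analysis of a Lindblad evolution through its no-jump contraction on Hilbert space is used in non-relativistic scattering theory by Davies \cite{Davies} and by Falconi, Faupin, Fr\"ohlich and Schubnel \cite{FFFS}. Inequality \eqref{eq:petz} is the one behind Petz's proof of the monotonicity of relative entropy \cite{Petz}. We combine it with Borchers' theorem \cite{Borchers}. That modular groups resemble time translations far from the edge of a wedge is familiar; see, e.g., \cite{BY}. Proposition \ref{prop:sigma} uses Arveson's commutant lifting \cite{Arveson}; compare the treatment of semicausal channels in \cite{ESW}. Theorem \ref{thm:general}(3) adapts the ergodic decomposition for asymptotically abelian systems \cite[Section 4.3]{BR}. The double commutator estimate in Section \ref{sec:scattering} is a standard device of Haag--Ruelle theory; see, e.g., \cite{Dybalski}.

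Section \ref{sec:contraction} contains the proofs of parts (1) and (2) of Theorem \ref{thm:general}. In Section \ref{sec:dilation} we construct a local theory that contains both the input and the output of the channel. Its scattering theory, developed in Section \ref{sec:scattering}, yields Theorems \ref{thm:dichotomy} and \ref{thm:main}. Examples are given in Section \ref{sec:examples}. Part (3) of Theorem \ref{thm:general} is proved in Appendix \ref{app}.

\section{The no-jump contraction of an admissible channel}\label{sec:contraction}

In this section and the next, $\Phi$ is an admissible channel with range $r$.

\subsection{Basic facts}

By Stinespring's theorem there are a separable Hilbert space $\cK$ and an isometry $V:\cH\to\cH\otimes\cK$ such that
\begin{equation}\label{eq:stine}
\Phi(X)=V^*(X\otimes1)V,\qquad (\cB(\cH)\otimes1)V\cH\ \text{ is total in }\cH\otimes\cK .
\end{equation}
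We refer to the second property as minimality. Since $\|(Q\otimes1)V\Omega\|^2=\omega(\Phi(Q))=1$, we have
\[
\hat\Omega:=V\Omega=\Omega\otimes\xi_0
\]
for a unit vector $\xi_0\in\cK$. Define a contraction $K$ on $\cH$ by $K\psi:=V^*(\psi\otimes\xi_0)$. Then
\begin{equation}\label{eq:K}
KX\Omega=\Phi(X)\Omega,\qquad X\in\cB(\cH).
\end{equation}
For a Lindblad equation with Hamiltonian $H$ and jump operators $C_j$ that annihilate $\Omega$, the adjoint $K^*$ is formally $\exp(-it(H-\frac i2\sum_jC_j^*C_j))$.

We use the Reeh--Schlieder theorem in the following form.

\begin{lemma}\label{lem:RS}
Let $\mathcal R$ be a von Neumann algebra such that, for each $A\in\Aloc$, one has $\alpha_x(A)\in\mathcal R$ for all $x$ in some non-empty open set. Then $\Omega$ is cyclic for $\mathcal R$. This applies to $\mathcal R=\cA(b^c)$.
\end{lemma}

\begin{proof}
If $\psi\perp\mathcal R\Omega$, the function $x\mapsto\langle\psi,U(x)A\Omega\rangle$ vanishes on an open set. By the spectrum condition it is the boundary value of a function analytic in the forward tube. Hence it vanishes identically, and $\psi\perp\Aloc\Omega$.
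\end{proof}

\begin{lemma}\label{lem:KtoPhi}
If $K$ commutes with $U(x)$, then $\Phi$ commutes with $\alpha_x$.
\end{lemma}

\begin{proof}
Let $A\in\cA(b)$. By \eqref{eq:causal}, $\Phi(A)$ commutes with $\cA(b')$ whenever $b\cap b'_r=\emptyset$. Hence it commutes with $\cA(b_r^c)$. Using \eqref{eq:geom}, we see that
\[
Z:=\Phi(\alpha_x(A))-\alpha_x(\Phi(A))
\]
commutes with $\cA(\tilde b^c)$ for a sufficiently large ball $\tilde b$. By \eqref{eq:K}, $Z\Omega=[K,U(x)]A\Omega=0$. Lemma \ref{lem:RS} gives $Z=0$. The identity extends from $\Aloc$ to $\cB(\cH)$ by normality.
\end{proof}

\subsection{Modular operators of distant wedges}

Choose Cartesian coordinates in space. Let $e_0,e_1$ be the unit vectors along the time axis and the first space axis, and put $e_\pm:=e_0\pm e_1$. Let $b(\bx,L)$ be the ball with centre $\bx$ and radius $L$. We define
\[
\cM:=\Big(\bigcup_{L>0}\cA\big(b(Le_1,L)\big)\Big)'',\qquad
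\cN:=\Big(\bigcup_{L>0}\cA\big(b(-(L+r)e_1,L)\big)\Big)' .
\]
The double cones in the first union have tips $Le_+$ and $-Le_-$. They increase to the wedge $\{x^1>|x^0|\}$. Those in the second union increase to $\{x^1+r<-|x^0|\}$.

By locality, $\cM\subset\cN$. By Lemma \ref{lem:RS}, $\Omega$ is cyclic for $\cM$ and for $\cN'$. It is therefore cyclic and separating for both $\cM$ and $\cN$. From the position of the tips one sees that $\alpha_{se_+}$ and $\alpha_{-se_-}$ map each of the algebras $\cM$, $\cN$ into itself for $s\ge0$.

Set $\cM_x:=\alpha_x(\cM)$ and $\cN_x:=\alpha_x(\cN)$. Causality gives
\begin{equation}\label{eq:wedge}
\Phi(\cM_x)\subset\cN_x
\end{equation}
for every $x$ with $x^0=0$.

We recall Borchers' theorem \cite{Borchers,Florig}. Let $\Omega$ be cyclic and separating for a von Neumann algebra $\mathcal R$, with modular operator $\Delta$. Let $T(s)=e^{isG}$ with $G\ge0$ and $G\Omega=0$. If $T(s)\mathcal RT(s)^*\subset\mathcal R$ for $\pm s\ge0$, then
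\[
\Delta^{it}T(s)\Delta^{-it}=T(e^{\mp2\pi t}s),\qquad s,t\in\R.
\]

\begin{lemma}\label{lem:limit}
Let $\mathcal R$ be $\cM$ or $\cN$, and let $\Delta_{\mathcal R,x}$ be the modular operator of $(\alpha_x(\mathcal R),\Omega)$. For $y=y^0e_0+y^1e_1$ and $s>0$ put
\[
G^{\mathcal R}_{y,s}:=\frac1{2\pi s}\log\Delta_{\mathcal R,sy},\qquad G_y:=y^1H-y^0P_1 .
\]
Then $f(G^{\mathcal R}_{y,s})\to f(G_y)$ strongly as $s\to\infty$, for every $f\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{\mathcal R,0}$, and define the boost $\Lambda_t$ by $\Lambda_te_\pm=e^{\mp2\pi t}e_\pm$. The groups $U(se_\pm)=e^{is(H\mp P_1)}$ have positive generators. For $x$ in the span of $e_0,e_1$, Borchers' theorem thus gives
\[
\Delta_{\mathcal R,x}^{it}=U(x)\Delta^{it}U(-x)=U(x-\Lambda_tx)\Delta^{it}.
\]
Take $x=sy$ and $t=\tau/(2\pi s)$, and write $y=y_+e_++y_-e_-$. As $s\to\infty$, $\Delta^{it}\to1$ strongly, and
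\[
x-\Lambda_tx\to\tau(y_+e_+-y_-e_-)=\tau(y^1e_0+y^0e_1).
\]
Hence $\exp(i\tau G^{\mathcal R}_{y,s})\to\exp(i\tau G_y)$ strongly for every $\tau$. The claim follows by Fourier transformation and dominated convergence.
\end{proof}

\subsection{Covariance under translations}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Suppose that \eqref{eq:wedge} holds for some $x$. For $A\in\cM_x$ we have, by \eqref{eq:K},
\[
\|\Delta_{\cN,x}^{1/2}KA\Omega\|=\|\Phi(A)^*\Omega\|=\|KA^*\Omega\|\le\|A^*\Omega\|=\|\Delta_{\cM,x}^{1/2}A\Omega\|.
\]
Since $\cM_x\Omega$ is a core for $\Delta_{\cM,x}^{1/2}$, the operator $K$ maps the domain of $\Delta_{\cM,x}^{1/2}$ into that of $\Delta_{\cN,x}^{1/2}$, and
\begin{equation}\label{eq:petz}
\|\Delta_{\cN,x}^{1/2}K\psi\|\le\|\Delta_{\cM,x}^{1/2}\psi\|.
\end{equation}

Now suppose that \eqref{eq:wedge} holds for all $x\in\R y$, with $y$ as in Lemma \ref{lem:limit}. Let $f,g\in C_c^\infty(\R)$ with $\delta:=\min\supp f-\max\supp g>0$. As $\Delta_{\mathcal R,sy}^{1/2}=\exp(\pi sG_{y,s}^{\mathcal R})$, inequality \eqref{eq:petz} implies
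\[
\big\|f(G^{\cN}_{y,s})\,K\,g(G^{\cM}_{y,s})\big\|\le e^{-\pi s\delta}\|f\|_\infty\|g\|_\infty .
\]
Letting $s\to\infty$, we obtain $f(G_y)Kg(G_y)=0$. Therefore
\[
1_{(c,\infty)}(G_y)\,K\,1_{(-\infty,c)}(G_y)=0,\qquad c\in\R.
\]
Replacing $y$ by $-y$ gives the same identity with the two projections interchanged. So $K$ commutes with $1_{(-\infty,c)}(G_y)$ whenever $c$ is not an eigenvalue of $G_y$. Such $c$ are dense, and hence $K$ commutes with $e^{i\tau G_y}$ for all $\tau$.

We apply this first with $y=e_1$, for which $G_y=H$. By Lemma \ref{lem:KtoPhi}, $\Phi$ commutes with the time translations. It follows that \eqref{eq:wedge} holds for \emph{all} $x\in\R^{1+d}$. We may then take $y=e_0$, for which $G_y=-P_1$. Thus $\Phi$ commutes with the translations along $e_1$. The direction $e_1$ was arbitrary.
\end{proof}

By covariance, the formula
\[
\hat U(x)(X\otimes1)V\psi:=(\alpha_x(X)\otimes1)VU(x)\psi
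\]
preserves scalar products. It defines a strongly continuous unitary representation of the translations on $\cH\otimes\cK$. Since $(U(x)^*\otimes1)\hat U(x)$ commutes with $\cB(\cH)\otimes1$, there is a representation $U_\cK$ on $\cK$ with
\begin{equation}\label{eq:Uhat}
\hat U(x)=U(x)\otimes U_\cK(x),\qquad \hat U(x)V=VU(x).
\end{equation}

\subsection{Positivity of the absorbed energy}

\begin{proposition}\label{prop:positive}
The generators $(H_\cK,\bP_\cK)$ of $U_\cK$ have joint spectrum in the closed forward light cone. Consequently, so do the generators of $\hat U$.
\end{proposition}

\begin{proof}
It suffices to show that $h_\cK:=H_\cK-\bv\cdot\bP_\cK\ge0$ for $|\bv|<1$. Choose coordinates such that $\bv=ve_1$. Put $y:=-ve_0-e_1$ and
\[
h:=H-vP_1=-G_y,\qquad h_s:=-G^\cM_{y,s},\qquad h_s':=-G^\cN_{y,s}.
\]
Let $f,g\in C_c^\infty(\R)$ with $\supp g\subset(-\infty,E]$ and $\supp f\subset[E+\delta,\infty)$, where $\delta>0$. We claim that
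\begin{equation}\label{eq:noraise}
\big\langle f(h)A\Omega\otimes\xi,\ Vg(h)B\Omega\big\rangle=0,\qquad A,B\in\Aloc,\quad\xi\in\cK .
\end{equation}

Since $-y$ lies in the open wedge $\{x^1>|x^0|\}$, we have $A,B\in\cM_{sy}\subset\cN_{sy}$ for large $s$. We normalize the Fourier transform by $f(\lambda)=\int\hat f(\tau)e^{i\tau\lambda}d\tau$. Let $g_s(\lambda):=e^{\pi s\lambda}g(\lambda)$, and define
\[
A_s:=\int\hat f(\tau)e^{i\tau h_s}Ae^{-i\tau h_s}d\tau,\qquad
B_s:=\int\hat g_s(\tau)e^{i\tau h'_s}Be^{-i\tau h'_s}d\tau .
\]
By the Tomita--Takesaki theorem, $A_s\in\cM_{sy}$ and $B_s\in\cN_{sy}$. Moreover, $B_s':=JB_s^*J$ belongs to $\cN_{sy}'$, where $J$ is the modular conjugation of $(\cN_{sy},\Omega)$. With constants $c$ independent of $s$, we have
\begin{align*}
A_s\Omega&=f(h_s)A\Omega, &\|A_s^*\Omega\|&=\|e^{-\pi sh_s}f(h_s)A\Omega\|\le c\,e^{-\pi s(E+\delta)},\\
B_s'\Omega&=e^{-\pi sh_s'}B_s\Omega=g(h'_s)B\Omega, &\|B_s'\|&\le\|B\|\,\|\hat g_s\|_1\le c\,(1+s)e^{\pi sE}.
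\end{align*}
In the last bound we used $\|\hat g_s\|_1\le c(\|g_s\|_2+\|g_s'\|_2)$.

By \eqref{eq:wedge}, the positive operator $\Phi(A_sA_s^*)$ commutes with $B_s'$. Since the vacuum is stable,
\begin{align*}
\|(A_s^*\otimes1)VB_s'\Omega\|^2&=\big\langle B_s'\Omega,\Phi(A_sA_s^*)B_s'\Omega\big\rangle
\le\|B_s'\|^2\,\omega(\Phi(A_sA_s^*))\\
&=\|B_s'\|^2\|A_s^*\Omega\|^2\le c\,(1+s)^2e^{-2\pi s\delta}.
\end{align*}
Taking the scalar product with $\Omega\otimes\xi$ shows that $\langle A_s\Omega\otimes\xi,VB_s'\Omega\rangle\to0$. By Lemma \ref{lem:limit}, the limit is the left side of \eqref{eq:noraise}. This proves the claim.

Let $\hat h:=h\otimes1+1\otimes h_\cK$. By \eqref{eq:Uhat} and \eqref{eq:noraise}, $\bar f(h\otimes1)g(\hat h)V=0$. The operators $h\otimes1$ and $\hat h$ commute. The open half-plane $\{(\lambda,\hat\lambda):\lambda>\hat\lambda\}$ is a countable union of sets $\{f\neq0\}\times\{g\neq0\}$ with $f,g$ as above. Therefore
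\[
\big(1\otimes1_{(-\infty,0)}(h_\cK)\big)V=0.
\]
By minimality, $h_\cK\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
In the notation above, $f(h\otimes1)\le f(\hat h)$ by the joint functional calculus. Hence $\Phi(f(h))\le V^*f(\hat h)V=f(h)$.
\end{proof}

\section{A local dilation of the channel}\label{sec:dilation}

The observables of the output act on $\cH\otimes\cK$ as $A\otimes1$. We now show that the observables of the input act on the same space, and that the two actions commute at distances larger than $r$. Let $\hat\alpha_x:=\hat U(x)(\cdot)\hat U(x)^*$.

\begin{proposition}\label{prop:sigma}
There is a unital $*$-representation $\sigma$ of the norm closure of $\Aloc$ on $\cH\otimes\cK$ such that
\begin{equation}\label{eq:sigma}
\sigma(B)V=VB,\qquad \hat\alpha_x(\sigma(B))=\sigma(\alpha_x(B)),
\end{equation}
and such that $\sigma(\cA(b))$ commutes with $\cA(b_r^c)\otimes1$ for every ball $b$.
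\end{proposition}

\begin{proof}
We first show that $(\cA(b^c)\otimes1)V\cH$ is total for every ball $b$. Let $\zeta$ be orthogonal to this set, and let $A\in\Aloc$ and $\psi\in\cH$. The function
\[
x\mapsto\big\langle\zeta,\hat U(x)(A\otimes1)V\psi\big\rangle=\big\langle\zeta,(\alpha_x(A)\otimes1)VU(x)\psi\big\rangle
\]
vanishes on an open set. By Proposition \ref{prop:positive} and the argument of Lemma \ref{lem:RS}, it vanishes at $x=0$. The density of $\Aloc$ and minimality give $\zeta=0$.

Let $B\in\cA(b)$. We set
\[
\sigma(B)(A\otimes1)V\psi:=(A\otimes1)VB\psi,\qquad A\in\cA(b_r^c),\quad\psi\in\cH.
\]
If $B$ is unitary, \eqref{eq:causal} gives $\langle B\psi_1,\Phi(A_1^*A_2)B\psi_2\rangle=\langle\psi_1,\Phi(A_1^*A_2)\psi_2\rangle$. The formula then defines a unitary operator. Every $B\in\cA(b)$ is a linear combination of unitaries, so $\sigma(B)$ is well defined and bounded in general. It commutes with $\cA(b_r^c)\otimes1$ and satisfies $\sigma(B)V=VB$. The map $\sigma$ is a unital $*$-homomorphism on $\cA(b)$, hence contractive.

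By the first step, there is at most one bounded operator $T$ with $TV=VB$ that commutes with $\cA(\tilde b^c)\otimes1$ for some ball $\tilde b$. Thus $\sigma(B)$ does not depend on the choice of $b$. Uniqueness also gives the second identity in \eqref{eq:sigma}, in view of \eqref{eq:geom} and \eqref{eq:Uhat}. Finally, $\sigma$ extends to the norm closure by continuity.
\end{proof}

Let $F$ be the projection onto the vectors that are invariant under all spatial translations $\hat U(\bx)$.

\begin{lemma}\label{lem:cluster}
For $A,A',B,B'\in\Aloc$, set $\zeta:=(A^*\otimes1)VB\Omega$ and $\zeta':=(A'\otimes1)VB'\Omega$. The limit in \eqref{eq:cluster} exists and equals $\langle\zeta,F\zeta'\rangle$. The right side of \eqref{eq:cluster} equals $\langle\zeta,\hat\Omega\rangle\langle\hat\Omega,\zeta'\rangle$. In particular, $\Phi$ is clustering if and only if $\Ran F=\C\hat\Omega$.
\end{lemma}

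\begin{proof}
The expression averaged in \eqref{eq:cluster} is $\langle\zeta,\hat U(\bx)\zeta'\rangle$, so the first claim is the mean ergodic theorem. The second follows from \eqref{eq:stine}. The third holds because the vectors $\zeta$ form a total set.
\end{proof}

\section{Scattering theory for admissible channels}\label{sec:scattering}

In this section Assumption \ref{A:particles} holds. Until the end of the proof of Theorem \ref{thm:dichotomy}, $\Phi$ is admissible and clustering.

\subsection{Haag--Ruelle operators}\label{sec:HR}

We recall the facts that we need; see \cite[Chapter 5]{Araki} and, for general $d$, \cite{DG}. Fix $\varepsilon>0$ so small that $\varepsilon<2m-\max_jm_j$ and that, for each $j$, the interval $(m_j-\varepsilon,m_j+\varepsilon)$ meets the spectrum of $M$ only in $m_j$.

Let $B=\int\chi(x)\alpha_x(A)dx$, where $A\in\Aloc$ and $\chi$ is a Schwartz function. We require that $\int\chi(x)e^{ip\cdot x}dx$ have compact support in the set of forward timelike $p$ with $|\sqrt{p^2}-m_j|<\varepsilon$, for some $j$. The operator $B$ is almost local: it can be approximated in norm by elements of $\cA(b(0,R))$, with error $O(R^{-\infty})$. For $\hat f\in C_c^\infty(\R^d)$ put
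\[
f(t,\bx):=\int e^{i\bp\cdot\bx-it\sqrt{\bp^2+m_j^2}}\hat f(\bp)\,d\bp,\qquad
B_t:=\int f(t,\bx)\,\alpha_{(t,\bx)}(B)\,d\bx .
\]
We call $B_t$ a \emph{Haag--Ruelle operator}. Its \emph{velocity support} is the set of all $\bp/\sqrt{\bp^2+m_j^2}$ with $\bp\in\supp\hat f$. The following statements hold.
\begin{enumerate}
\item[(i)] The vector $B_t\Omega$ belongs to $\fh$ and is independent of $t$, and $B_t^*\Omega=0$.
\item[(ii)] The norm $\|f(t,\cdot)\|_1$ grows at most polynomially in $t$. For each $\delta>0$, the integral of $|f(t,\bx)|$ over the set where $\bx/t$ has distance at least $\delta$ from the velocity support is $O(|t|^{-\infty})$.
\item[(iii)] If $B_{1,t},\dots,B_{n,t}$ have disjoint velocity supports and $\psi_i=B_{i,t}\Omega$, then
\[
W_\pm(\psi_1\vee\dots\vee\psi_n)=\lim_{t\to\pm\infty}B_{1,t}\cdots B_{n,t}\Omega .
\]
The vectors $\psi_1\vee\dots\vee\psi_n$ obtained in this way are total in $\cF_n$.
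\end{enumerate}
We also note that
\begin{equation}\label{eq:annih}
B_t^*\psi=\langle B_t\Omega,\psi\rangle\,\Omega,\qquad\psi\in\fh.
\end{equation}
Indeed, a non-zero point $p'$ in the spectral support of $B_t^*\psi$ would satisfy $(p'+p)^2=m_i^2$ for some $i$ and some forward timelike $p$ with $\sqrt{p^2}>m-\varepsilon$. The reversed triangle inequality would give $m_i>2m-\varepsilon$, contrary to the choice of $\varepsilon$.

\subsection{One-particle states}

By Theorem \ref{thm:general}(1) and \eqref{eq:K}, the operators $K$ and $\Phi(Q)$ commute with the translations. Hence $\fh$ reduces both. We set
\[
k:=K^*|_{\fh}.
\]
The next lemma says that a particle either survives without exciting the environment or is absorbed entirely.

\begin{lemma}\label{lem:one}
For $\psi\in\fh$,
\begin{equation}\label{eq:one}
V\psi=k\psi\otimes\xi_0+(Q\otimes1)V\psi,\qquad\Phi(Q)\psi=(1-k^*k)\psi.
\end{equation}
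\end{lemma}

\begin{proof}
Let $\mathsf E$ and $\mathsf E_\cK$ be the spectral measures of $U(x)$ and $U_\cK(x)$. By Lemma \ref{lem:cluster}, $\mathsf E_\cK(\{0\})$ is the projection $Q_0$ onto $\C\xi_0$. We may assume that $M\psi=m_j\psi$. For $q\neq0$ let
\[
N_q:=\{p:\ p^0>0,\ p^2\ge m^2,\ (p+q)^2=m_j^2\}.
\]
We claim that $\mathsf E(N_q)=0$. For timelike $p$, the function $\Lambda\mapsto(\Lambda p+q)^2$ on the connected Lorentz group is real analytic. It is not constant, since a mass hyperboloid is not contained in a hyperplane. So $\{\Lambda:\Lambda p\in N_q\}$ has Haar measure zero. By Fubini's theorem, for every $\phi\in\cH$ we have $\mathsf E(\Lambda^{-1}N_q)\phi=0$ for almost every $\Lambda$. As $\cH$ is separable, $\mathsf E(\Lambda^{-1}N_q)=0$ for some $\Lambda$. Lorentz covariance gives the claim.

Again by Fubini's theorem, $\mathsf E\otimes\mathsf E_\cK$ vanishes on $\{(p,q):q\neq0,\ p\in N_q\}$. By \eqref{eq:Uhat}, the spectral measure of $V\psi$ is carried by the set where $(p+q)^2=m_j^2$. It follows that $((1-Q)\otimes(1-Q_0))V\psi=0$. Therefore
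\[
((1-Q)\otimes1)V\psi=((1-Q)\otimes Q_0)V\psi=(1-Q)K^*\psi\otimes\xi_0=k\psi\otimes\xi_0 .
\]
This is the first identity. Applying $V^*$ to it gives the second.
\end{proof}

\subsection{States with several particles}

\begin{lemma}\label{lem:double}
Let $C_t,B_{1,t},B_{2,t}$ be Haag--Ruelle operators, and suppose that the last two have disjoint velocity supports. Then
\[
\big\|\,[[C_t^*\otimes1,\sigma(B_{1,t})],\sigma(B_{2,t})]\,\big\|=O(|t|^{-\infty}).
\]
\end{lemma}

\begin{proof}
The double commutator is an integral, over $\bx,\by_1,\by_2$, of $[[X,Y_1],Y_2]$ against a product of three wave packets. Here
\[
X=\hat\alpha_{(t,\bx)}(C^*\otimes1),\qquad Y_i=\hat\alpha_{(t,\by_i)}(\sigma(B_i)),
\]
by \eqref{eq:sigma}. Proposition \ref{prop:sigma} and almost locality show that the commutator of any two of $X,Y_1,Y_2$ decays faster than any power of the distance between their positions. The bound is uniform in $t$.

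By (ii), up to an error $O(|t|^{-\infty})$ we may restrict the integral to $|\by_1-\by_2|\ge2\delta|t|$, for some $\delta>0$. If $|\bx-\by_1|\ge\delta|t|$, then $[X,Y_1]=O(|t|^{-\infty})$. Otherwise $|\bx-\by_2|\ge\delta|t|$, and both terms on the right of the Jacobi identity
\[
[[X,Y_1],Y_2]=[[X,Y_2],Y_1]+[X,[Y_1,Y_2]]
\]
are $O(|t|^{-\infty})$. The wave packets contribute only a polynomial factor.
\end{proof}

\begin{proposition}\label{prop:wick}
Let $\phi_1,\dots,\phi_l\in\fh$, $\xi\in\cK$ and $\Psi\in\cF_n$. Then
\begin{equation}\label{eq:wick}
\big\langle W_\pm(\phi_1\vee\dots\vee\phi_l)\otimes\xi,\ VW_\pm\Psi\big\rangle
=\big\langle\Omega\otimes\xi,\ VW_\pm\,a(k^*\phi_1)\cdots a(k^*\phi_l)\Psi\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are bounded sesquilinear forms in $(\phi_1\vee\dots\vee\phi_l,\Psi)\in\cF_l\times\cF_n$. By (iii), we may thus assume that $\phi_i=C_{i,t}\Omega$ and $\Psi=\psi_1\vee\dots\vee\psi_n$ with $\psi_j=B_{j,t}\Omega$. Here the $C_{i,t}$ have disjoint velocity supports, and so do the $B_{j,t}$.

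Fix $i$, and write $X:=C_{i,t}^*\otimes1$ and $Y_j:=\sigma(B_{j,t})$. Then $X\hat\Omega=0$. By \eqref{eq:sigma}, \eqref{eq:one} and \eqref{eq:annih},
\[
[X,Y_j]\hat\Omega=XV\psi_j=C_{i,t}^*k\psi_j\otimes\xi_0=\langle k^*\phi_i,\psi_j\rangle\,\hat\Omega .
\]
In the identity
\[
XY_1\cdots Y_n\hat\Omega=\sum_{j=1}^nY_1\cdots Y_{j-1}[X,Y_j]Y_{j+1}\cdots Y_n\hat\Omega
\]
we move $[X,Y_j]$ to the right, using Lemma \ref{lem:double}. All operators involved have polynomially bounded norms. We obtain
\[
(C_{i,t}^*\otimes1)\,VB_{1,t}\cdots B_{n,t}\Omega=\sum_{j=1}^n\langle k^*\phi_i,\psi_j\rangle\,V\prod_{j'\neq j}B_{j',t}\Omega+O(|t|^{-\infty}).
\]
Apply this relation successively for $i=1,\dots,l$, take the scalar product with $\Omega\otimes\xi$, and let $t\to\pm\infty$. By (iii), the result is \eqref{eq:wick}.
\end{proof}

\subsection{Proof of the classification}

The following proposition shows that a particle which may survive does not scatter off one which may be absorbed.

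\begin{proposition}\label{prop:transparent}
Suppose that $I$ satisfies Assumption \ref{A:int}(1). Then, for all $\phi,\chi\in\fh$,
\[
(S-1)\,1_I(M_0)\big(k^*\phi\vee(1-k^*k)\chi\big)=0.
\]
\end{proposition}

\begin{proof}
Define $\xi\in\cK$ by $\Omega\otimes\xi=(Q\otimes1)V\chi$, and set
\[
\eta:=V^*(\phi\otimes\xi),\qquad\Xi:=k^*\phi\vee(1-k^*k)\chi .
\]
By Lemma \ref{lem:one}, $V^*(\Omega\otimes\xi)=\Phi(Q)\chi=(1-k^*k)\chi$. This vector lies in $\fh$, where both wave operators are the identity. For $\Psi\in\cF_n$, formula \eqref{eq:wick} with $l=1$ therefore gives
\[
\langle\eta,W_\pm\Psi\rangle=\big\langle(1-k^*k)\chi,\ a(k^*\phi)\Psi\big\rangle=\langle\Xi,\Psi\rangle .
\]
Since $n$ is arbitrary,
\[
W_+^*\eta=\Xi=W_-^*\eta .
\]
By Assumption \ref{A:int}(1), the two projections $W_\pm1_I(M_0)W_\pm^*$ coincide. Applying them to $\eta$ yields $W_+1_I(M_0)\Xi=W_-1_I(M_0)\Xi$. Multiplication by $W_+^*$ completes the proof.
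\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The subspaces $\fh_1:=\overline{\Ran k^*}$ and $\fh_2:=\overline{\Ran(1-k^*k)}$ are translation invariant. Their sum is $\fh$, because $\psi=k^*k\psi+(1-k^*k)\psi$. By Proposition \ref{prop:transparent} and Assumption \ref{A:int}(2), either $k^*k=1$ or $k=0$.

Suppose that $k^*k=1$. Since $k$ commutes with the translations, it acts on each mass shell as multiplication by a function with values in square matrices of finite size. Hence the isometry $k$ is unitary. Take $\xi=\xi_0$ in \eqref{eq:wick}. As $V^*(\Omega\otimes\xi_0)=\Omega$, we find
\[
\langle W_\pm\Theta\otimes\xi_0,VW_\pm\Psi\rangle=\langle\Theta,\Gamma(k)\Psi\rangle,\qquad\Theta,\Psi\in\cF.
\]
For $\Theta=\Gamma(k)\Psi$ this is a case of equality in the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:unitary}
VW_\pm\Psi=W_\pm\Gamma(k)\Psi\otimes\xi_0 .
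\end{equation}
Taking the partial trace over $\cK$ gives the formula in (a). Moreover, $S=(VW_+)^*VW_-=\Gamma(k)^*S\,\Gamma(k)$.

Suppose that $k=0$. Then $V\fh\subset\Omega\otimes\cK$ by \eqref{eq:one}. By \eqref{eq:wick}, $VW_\pm\cF$ is orthogonal to $W_\pm\cF_l\otimes\cK$ for all $l\ge1$. This is (b). The alternatives exclude each other since $\fh\neq\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A channel of the form \eqref{eq:main} is clearly admissible. For the converse, first let $\Phi$ be admissible and clustering. The wave operators are now unitary. In case (a), \eqref{eq:unitary} shows that $V\psi=u\psi\otimes\xi_0$ for all $\psi\in\cH$, where $u=W_\pm\Gamma(k)W_\pm^*=K^*$. So $\Phi=u^*(\cdot)u$, and $u$ is a symmetry. In case (b), $\Phi_*(\rho)=Q$ for every density matrix $\rho$.

For a general admissible $\Phi$, apply this to each channel $\Phi_\lambda$ in Theorem \ref{thm:general}(3). The corresponding contractions $K_\lambda$ depend measurably on $\lambda$, by \eqref{eq:K}. We obtain \eqref{eq:main}, with $p$ the measure of the set of $\lambda$ for which (b) holds.
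\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dynamics}]
Let $\psi\in\fh$ be a unit vector. The continuous function $t\mapsto\langle\psi,\Phi_t(Q)\psi\rangle$ equals $0$ in case (a) and $1$ in case (b). It vanishes at $t=0$, hence for all $t$.

In an asymptotically complete theory we thus have $\Phi_t=u_t^*(\cdot)u_t$ with $u_t\Omega=\Omega$. Then $\Phi_{t*}(|\phi\rangle\langle\Omega|)=|u_t\phi\rangle\langle\Omega|$ for all $\phi\in\cH$. If $(\Phi_t)$ is a semigroup, it follows that $(u_t)$ is a strongly continuous semigroup of unitaries. Stone's theorem gives $u_t=e^{-itG}$.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\subsection{Verifying the interaction hypothesis for a scalar particle}

\begin{proposition}\label{prop:scalar}
Suppose that $\fh$ carries a single irreducible representation, of spin zero. If $(S-1)1_I(M_0)$ does not vanish on $\cF_2$, then Assumption \ref{A:int}(2) holds.
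\end{proposition}

\begin{proof}
We identify $\fh$ with $L^2(\mathbb H)$, where $\mathbb H$ is the mass hyperboloid with its invariant measure. Then $\cF_2$ consists of the symmetric functions in $L^2(\mathbb H^2)$. Let $\fh_1,\fh_2$ be as in Assumption \ref{A:int}(2), and suppose that both are non-zero. Then $\fh_i=L^2(\Sigma_i)$ for sets $\Sigma_i$ of positive measure with $\Sigma_1\cup\Sigma_2=\mathbb H$.

The operator $(S-1)1_I(M_0)$ is Lorentz invariant, so it vanishes on all Lorentz transforms of $\fh_1\vee\fh_2$. We obtain a contradiction by showing that these are total in $\cF_2$.

Suppose that $\Psi\in\cF_2\setminus\{0\}$ is orthogonal to them. For every $\Lambda$, the function $\Psi$ vanishes almost everywhere on $\Lambda\Sigma_1\times\Lambda\Sigma_2$. With $d\Lambda$ the Haar measure, define
\[
w(p,q):=1_{\{p\cdot q\le R\}}\min\Big\{1,\int|\Psi(\Lambda p,\Lambda q)|^2d\Lambda\Big\}.
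\]
This function is symmetric and Lorentz invariant. It vanishes almost everywhere on $\Sigma_1\times\Sigma_2$. The number $c:=\int w(p,q)dq$ is finite and independent of $p$, and it is positive if $R$ is large.

By invariance, the map $p\mapsto w(p,\cdot)\in L^1(\mathbb H)$ is continuous. Hence $\theta(p):=\int_{\Sigma_2}w(p,q)dq$ is continuous. We have $\theta=0$ almost everywhere on $\Sigma_1$. By symmetry, and because $\Sigma_1\cup\Sigma_2=\mathbb H$, we have $\theta=c$ almost everywhere on $\Sigma_2$. So the range of $\theta$ is $\{0,c\}$. This is impossible, since $\mathbb H$ is connected.
\end{proof}

\subsection{The weakly coupled $\varphi^4_2$ model}

Consider the $\lambda\varphi^4$ theory in $d=1$, without cutoffs, at sufficiently small coupling $\lambda>0$. We use three known results.
\begin{itemize}
\item The theory satisfies Assumption \ref{A:net}. Its least non-zero mass $m$ is an isolated eigenvalue, whose eigenspace $\fh$ carries an irreducible representation \cite{GJS,GJ}.
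\item The $S$-matrix is unitary on even states of mass less than $4(m-\epsilon)$, where $\epsilon\to0$ as $\lambda\to0$ \cite{SZ}.
\item Perturbation theory is asymptotic for matrix elements of $S$ between smooth wave packets with disjoint velocities \cite{EEF,OS}.
\end{itemize}
Take $I=(2m,3m)$, so that $\Ran1_I(M_0)\subset\cF_2$. The first two results give Assumptions \ref{A:particles} and \ref{A:int}(1). The elastic amplitude is non-zero at first order in $\lambda$. Hence the third result and Proposition \ref{prop:scalar} give Assumption \ref{A:int}(2). Without assuming asymptotic completeness, we conclude the following.

\begin{corollary}
In the weakly coupled $\varphi^4_2$ model, every admissible channel is a mixture of channels of the types (a) and (b) of Theorem \ref{thm:dichotomy}. Every quantum dynamical semigroup of clustering admissible channels acts unitarily on the incoming and on the outgoing scattering states, at all energies.
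\end{corollary}

\subsection{Necessity of the hypotheses}

For the free scalar field $\varphi$, consider the master equation \cite{AFV,KM}
\[
\partial_t\rho=-i[H,\rho]+\gamma\int\Big(a(\bp)\rho\,a^*(\bp)-\frac12\{a^*(\bp)a(\bp),\rho\}\Big)d\bp,\qquad\gamma>0.
\]
In the Heisenberg picture, its solution maps the Weyl operator $e^{i\varphi(f)}$ to a multiple of $\alpha_{te_0}(\exp(ie^{-\gamma t/2}\varphi(f)))$. It is therefore admissible, with range $t$. Here $k=e^{-itH-\gamma t/2}|_\fh$ is neither unitary nor zero. Similarly, in a tensor product of two theories one may erase one factor and leave the other untouched. Thus Assumption \ref{A:int}(2) cannot be omitted.

Both parts of admissibility are needed as well. If $B$ is a local unitary, the channel $X\mapsto\frac12(X+B^*XB)$ is causal in any theory. If $\Pi$ is a projection with $\Pi\Omega=0$, the channel $X\mapsto\Pi X\Pi+(1-\Pi)X(1-\Pi)$ has a stable vacuum. In general, neither is of the form \eqref{eq:main}.

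\appendix

\section{Proof of Theorem \ref{thm:general}(3)}\label{app}

We use the notation of Sections \ref{sec:contraction} and \ref{sec:dilation}. Let $\mathcal C$ be the $*$-algebra generated by $\Aloc\otimes1$ and $\sigma(\Aloc)$. Since $(A\otimes1)\sigma(B)\hat\Omega=(A\otimes1)VB\Omega$, the vector $\hat\Omega$ is cyclic for $\mathcal C$. By Proposition \ref{prop:sigma}, for $C,D\in\mathcal C$ we have $[\hat\alpha_\bx(C),D]=0$ when $|\bx|$ is large. The mean ergodic theorem gives
\[
\lim_{L\to\infty}\ \underset{|\bx|<L}{\mathrm{Av}}\ \hat\alpha_\bx(C)D\hat\Omega=DFC\hat\Omega .
\]
So the averages of $\hat\alpha_\bx(C)$ converge strongly. The limit $\bar C$ lies in $\mathcal C'\cap\mathcal C''$, commutes with every $\hat U(\bx)$, and satisfies $\bar C\hat\Omega=FC\hat\Omega$.

Because $\mathcal C'\subset1\otimes\cB(\cK)$, the operators $\bar C$ generate an algebra $1\otimes\cZ$, where $\cZ$ is an abelian von Neumann algebra on $\cK$. The vector $\xi_0$ is separating for $\cZ$, and
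\begin{equation}\label{eq:RanF}
\Ran F=\Omega\otimes\overline{\cZ\xi_0}.
\end{equation}
By reduction theory \cite[Section 4.4]{BR}, we can write $\cK=\int^\oplus\cK_\lambda\,d\mu(\lambda)$ over a standard probability space. In this decomposition $\cZ=L^\infty(\mu)$ is the algebra of diagonal operators, and $\xi_0=(\xi_\lambda)$ is a field of unit vectors.

Let $z\in\cZ$, $B\in\cA(b)$ and $A\in\cA(b_r^c)$. Then $A\otimes z$ commutes with $\sigma(B)$, and \eqref{eq:sigma} implies
\begin{equation}\label{eq:zcausal}
[V^*(A\otimes z)V,B]=0.
\end{equation}
For $A=1$ this shows that $V^*(1\otimes z)V$ commutes with $\Aloc$. It is therefore the scalar $\int z\,d\mu$. Hence $z\psi\mapsto(1\otimes z)V\psi$ extends to an isometry from $L^2(\mu;\cH)$ into $\int^\oplus\cH\otimes\cK_\lambda\,d\mu$. This isometry intertwines the diagonal operators, so it is a direct integral of isometries $V_\lambda:\cH\to\cH\otimes\cK_\lambda$. The channels $\Phi_\lambda(X):=V_\lambda^*(X\otimes1)V_\lambda$ satisfy
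\begin{equation}\label{eq:disint}
V^*(X\otimes z)V=\int z(\lambda)\Phi_\lambda(X)\,d\mu(\lambda).
\end{equation}
In particular, $\Phi=\int\Phi_\lambda\,d\mu$.

We show that almost every $\Phi_\lambda$ is admissible. The vacuum is stable because $V_\lambda\Omega=\Omega\otimes\xi_\lambda$ almost everywhere. By \eqref{eq:zcausal} and \eqref{eq:disint}, for fixed $b$, $A$ and $B$ we have $[\Phi_\lambda(A),B]=0$ almost everywhere. Let $b$ run through the balls with rational centre and radius. Let $A$ and $B$ run through countable $\sigma$-weakly dense subsets of $\cA(b_r^c)$ and $\cA(b)$. By normality, outside one null set $\Phi_\lambda$ satisfies \eqref{eq:causal} for all rational balls. Every ball $b$ is contained in a rational ball $b'$ with $b'_r\subset b_{r+1}$. So $\Phi_\lambda$ is causal with range $r+1$.

It remains to prove clustering. Fix $A,A',B,B'\in\Aloc$, and let $\zeta,\zeta'$ be as in Lemma \ref{lem:cluster}. By that lemma, applied to $\Phi_\lambda$, the limit in \eqref{eq:cluster} exists for $\Phi_\lambda$. Call it $c_\lambda$. By \eqref{eq:RanF}, $F$ is the direct integral of the projections onto $\C(\Omega\otimes\xi_\lambda)$. Using \eqref{eq:disint} and dominated convergence, we find
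\[
\int z(\lambda)c_\lambda\,d\mu=\langle\zeta,(1\otimes z)F\zeta'\rangle=\int z(\lambda)\,\omega\big(B^*\Phi_\lambda(A)\big)\,\omega\big(\Phi_\lambda(A')B'\big)\,d\mu
\]
for all $z\in\cZ$. Thus $\Phi_\lambda$ satisfies \eqref{eq:cluster} for these four operators and almost every $\lambda$.

Finally, let the four operators run through a countable self-adjoint subset of $\Aloc$ that is strongly dense in $\cB(\cH)$. The corresponding vectors are total in the minimal dilation space of $\Phi_\lambda$. By Lemma \ref{lem:cluster}, almost every $\Phi_\lambda$ is clustering. \qed

\end{document}
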